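\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\conv}{\operatorname{conv}}

\begin{document}

\title{Monotone convexification by $L_p$-sums and Minkowski sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobkov, Madiman, and Wang conjectured that the volume of the Minkowski averages of a compact set is nondecreasing. This is false in high dimension, for Minkowski sums as well as for Firey $L_p$-sums. We show that monotonicity holds in every dimension, and from the first step on, if the $k$-fold sum is normalized by $(k+s)^{1/p}$ with a suitable shift $s$, and we determine the optimal order of $s$. For $1<p<\infty$ the sets themselves increase under inclusion, for every $A\subset\R^n$, as soon as $s\ge 6qn$, where $q$ is the conjugate exponent. A shift of $q(n-1)/2$ is necessary, and for $p=2$ the optimal shift is exactly $n-1$. For the volume, the optimal shift has order $n$, uniformly in $1\le p<\infty$. In particular, the usual averages can still lose volume after a number of steps proportional to the dimension.
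\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$ and $1/p+1/q=1$. Following Firey \cite{F62} and Lutwak, Yang, and Zhang \cite{LYZ12}, the $L_p$-sum of nonempty sets $A,B\subset\R^n$ is
\[
A\oplus_pB:=\{(1-t)^{1/q}a+t^{1/q}b:\ a\in A,\ b\in B,\ 0\le t\le1\},
\]
and $A\oplus_1B$ is the Minkowski sum $A+B$. Let $A^{\oplus_pk}$ be the sum of $k$ copies of $A$. For compact $A$, the averages $k^{-1/p}A^{\oplus_pk}$ converge in the Hausdorff metric. When $p=1$ the limit is $\conv(A)$, by the work of Shapley, Folkman, and Starr \cite{S69} and of Emerson and Greenleaf \cite{EG69}. When $1<p<\infty$ it is $\conv(0,A)$, by a recent theorem of Fradelizi, Manui, Meyer, Szusterman, and Zvavitch \cite[Theorem 3]{FMMSZ26}.

This paper asks in what sense the convergence is monotone. The averages are not nested in general, so earlier work fixes a numerical measure of nonconvexity, and often obtains monotonicity only for large $k$; see \cite{FMMZ18,FLZ22,FMMSZ26}. We keep all values of $k$ and change the normalization instead. For $s\geq0$, consider the \emph{shifted averages}
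\[
\frac{A^{\oplus_pk}}{(k+s)^{1/p}},\qquad k\ge1 .
\]
They have the same limit as the usual ones. We find the order of the smallest $s$ that makes them monotone for all $A\subset\R^n$, first under inclusion and then in volume.

\subsection{Monotonicity under inclusion}
For Minkowski sums no normalization gives nested sets. Indeed, the $k$-fold sum of $\{e_1,e_2\}$ meets the diagonal of $\R^2$ only for even $k$. Our main result shows that this obstruction disappears for every $p>1$. It needs no assumption on the set.

\begin{theorem}\label{thm:inclusion}
Let $1<p<\infty$ and $s\ge 6qn$. For every nonempty $A\subset\R^n$ and every $k\ge1$,
\begin{equation}\label{eq:inclusion}
\frac{A^{\oplus_pk}}{(k+s)^{1/p}}\subset\frac{A^{\oplus_p(k+1)}}{(k+1+s)^{1/p}} .
\end{equation}
If $0\le s<q(n-1)/2$, then \eqref{eq:inclusion} fails for $A=\{e_1,\dots,e_n\}$ and infinitely many $k$.
\end{theorem}

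For $n\geq2$, the dependence on both $n$ and $p$ is therefore optimal up to an absolute constant. When $p=2$, we obtain the exact value.

\begin{theorem}\label{thm:two}
Let $p=2$ and $s\geq0$. Then \eqref{eq:inclusion} holds for all nonempty $A\subset\R^n$ and all $k\ge1$ if and only if $s\ge n-1$.
\end{theorem}

The shifted averages lie in $\conv(0,A)$ and converge to it. Hence Theorem~\ref{thm:inclusion} gives monotone convergence for many measures of nonconvexity at once.

\begin{corollary}\label{cor:all}
Let $1<p<\infty$, let $s\ge6qn$, and let $A\subset\R^n$ be nonempty and compact. The shifted averages of $A$ form an increasing sequence whose union is dense in $\conv(0,A)$. Starting from $k=1$, their Hausdorff distance to $\conv(0,A)$ is nonincreasing in every norm, and their measure is nondecreasing for every Borel measure.
\end{corollary}

\subsection{Volume}
Let $|\cdot|$ denote Lebesgue measure. Bobkov, Madiman, and Wang \cite{BMW11} conjectured that $|k^{-1}A^{\oplus_1k}|$ is nondecreasing for every compact $A$. Fradelizi, Madiman, Marsiglietti, and Zvavitch \cite{FMMZ16,FMMZ18} proved this for $n=1$ and disproved it for $n\ge12$. Fradelizi, L\'angi, and Zvavitch \cite{FLZ22} proved monotonicity for starshaped sets in the range $k\ge(n-1)(n-2)$. For $1<p<\infty$, monotonicity holds for all compact sets when $k\ge\max\{n,(n-1)(n-2)\}$, and it fails at $k=2$ in high dimension \cite{FMMSZ26}.

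The shift in Theorem~\ref{thm:inclusion} tends to infinity as $p\to1$. For the volume, one shift works for all $p$.

\begin{theorem}\label{thm:volume}
Let $1\le p<\infty$ and $s\ge30n$. For every nonempty compact $A\subset\R^n$, the sequence
\[
\left|\frac{A^{\oplus_pk}}{(k+s)^{1/p}}\right|,\qquad k\ge1,
\]
is nondecreasing. When $p=1$, it suffices that $s\ge(n-1)/2$.
\end{theorem}

The next theorem shows that the order $n$ cannot be lowered for any $p$.

\begin{theorem}\label{thm:lower}
There are absolute constants $c>0$ and $n_0$ with the following property. For every $n\ge n_0$, there are a compact starshaped set $A\subset\R^n$ and integers $cn\le k<l\le n$ such that, for all $1\le p<\infty$ and all $0\le s\le cn$,
\[
0<\left|\frac{A^{\oplus_pl}}{(l+s)^{1/p}}\right|\le e^{-cn/p}\left|\frac{A^{\oplus_pk}}{(k+s)^{1/p}}\right| .
\]
\end{theorem}

The case $s=0$ concerns the original conjecture. The counterexample of \cite[Theorem 3.4]{FMMZ18} is a union of $k$ convex sets lying in complementary subspaces, and it disproves monotonicity at step $k$ for $k$ up to order $n/\log n$. Theorem~\ref{thm:lower} shows that the threshold for eventual monotonicity in \cite{FLZ22,FMMSZ26} is at least linear in $n$. We do not close the gap between this bound and the quadratic upper bound, and we do not settle the unshifted conjecture in dimensions $2\le n\le11$.

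\subsection{Related research}
For $p=2$ and $A=-A$, the gauge of $A^{\oplus_2k}$ is the standard deviation attained by the best design with $k$ observations in Elfving's allocation problem \cite{E52}. In that case Theorem~\ref{thm:two} follows from the rank-one update familiar from sequential design algorithms \cite{W70}. In general, the coefficients must stay nonnegative and the cost is not quadratic. We handle both difficulties with a regularized form of Lewis's change of density \cite{L78}; for related forms, see \cite{CP15,vdB21}.

The counting argument in Lemma~\ref{lem:count} uses the weights of \cite[Lemma 2]{FLZ22} and a triangulation as in Matolcsi and Ruzsa \cite{MR10}. The passage from Minkowski sums to $L_p$-sums and the reduction to starshaped sets in Section~\ref{sec:upper} follow \cite{FMMSZ26}. The set in Theorem~\ref{thm:lower} is of the type introduced in \cite{FMMZ16,FMMZ18}. The difference is that its pieces have bounded dimension, and that we add a number of summands proportional to the number of pieces.

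\section{Preliminaries}

For $1<p<\infty$, induction on $k$ gives
\begin{equation}\label{eq:rep}
A^{\oplus_pk}=\Big\{\sum_{i=1}^k\lambda_ia_i:\ a_i\in A,\ \lambda\in\R_+^k,\ \|\lambda\|_q=1\Big\}.
\end{equation}
In particular, $A^{\oplus_pk}\subset A^{\oplus_p(k+1)}$, and H\"older's inequality yields $A^{\oplus_pk}\subset k^{1/p}\conv(0,A)$. We will use $q/p=q-1$ repeatedly.

\begin{lemma}\label{lem:taylor}
If $q>1$ and $|x|\le1/q$, then $(1-x)^q\le1-qx+q(q-1)x^2$.
\end{lemma}

\begin{proof}
By Taylor's formula, it suffices to show that $(1-u)(1-ux)^{q-2}\le1$ for $0\le u<1$. If $q\le2$, the left side is at most $(1-u)^{q-1}$. If $q\ge2$, it is at most $(1-u)(1+u/q)^{q}\le(1-u)e^u$.
\end{proof}

The following lemma is the change of density that we need. Its proof is the usual determinant argument.

\begin{lemma}\label{lem:lewis}
Let $(b_i)_{i\in I}$ be a finite family of nonzero vectors spanning a space $E$, and let $\alpha_i>0$. There is a scalar product on $E$, with associated norm $\|\cdot\|$, such that
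\begin{equation}\label{eq:lewis}
x=\sum_{i\in I}\frac{\langle x,b_i\rangle}{\alpha_i+\|b_i\|}\,b_i\qquad\text{for all }x\in E .
\end{equation}
\end{lemma}

\begin{proof}
Identify $E$ with $\R^m$ and put $\varphi_i(r)=\int_0^r\frac{u}{\alpha_i+u}\,du$. For $m\times m$ matrices with positive determinant, define
\[
\Psi(T)=\sum_{i\in I}\varphi_i(\|Tb_i\|_2)-\log\det T .
\]
We have $\varphi_i(r)\ge(r-\alpha_i)/2$, and $T\mapsto\sum_i\|Tb_i\|_2$ is a norm. Thus $\Psi(T)\to\infty$ when $T\to\infty$, and also when $T$ stays bounded and $\det T\to0$. So $\Psi$ has a minimizer $T$. Put $v_i=Tb_i$. Differentiating $\Psi((\mathrm{Id}+tH)T)$ at $t=0$ gives
\[
\sum_{i\in I}\frac{v_i\cdot Hv_i}{\alpha_i+\|v_i\|_2}=\operatorname{tr}H
\]
for every matrix $H$. Hence $\sum_i v_iv_i^\top/(\alpha_i+\|v_i\|_2)=\mathrm{Id}$, and the scalar product $\langle x,y\rangle=Tx\cdot Ty$ satisfies \eqref{eq:lewis}.
\end{proof}

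\section{Inclusions between \texorpdfstring{$L_p$}{Lp}-sums}

Throughout this section, $1<p<\infty$. The inclusion \eqref{eq:inclusion} states that
\begin{equation}\label{eq:theta}
\theta A^{\oplus_pk}\subset A^{\oplus_p(k+1)},\qquad\text{where }\theta=\Big(1+\frac1{k+s}\Big)^{1/p}.
\end{equation}
If $0\in A^{\oplus_pk}$, then $0\in A^{\oplus_p(k+1)}$, so only nonzero points need to be considered.

\subsection{Repeating one summand}
Given a point of $A^{\oplus_pk}$, we use the extra summand to repeat one of the $k$ points that represent it. We then correct the other coefficients so that the sum does not change.

\begin{lemma}\label{lem:repeat}
Let $y\in A^{\oplus_pk}\setminus\{0\}$. There are a nonempty set $I\subset\{1,\dots,k\}$, nonzero vectors $b_i\in\R^n$, and numbers $w_i>0$, $i\in I$, with $\sum_iw_i=1$ and with the following properties. Suppose that $l\in I$ and $b_l=\sum_{i\in I}c_ib_i$. Then:
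\begin{enumerate}
\item[(a)] $\sum_ic_iw_i=w_l$.
\item[(b)] Let $\tau\ge0$ satisfy $\tau c_i\le1$ for all $i$, and set
\[
F=\sum_{i\in I}w_i(1-\tau c_i)^q+w_l\tau^q .
\]
If $\theta\ge1$ and $\theta^qF\le1$, then $\theta y\in A^{\oplus_p(k+1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=\sum_{i=1}^k\lambda_ia_i$ as in \eqref{eq:rep}. Let $\mu$ minimize $\|\mu\|_q$ among all $\mu\in\R_+^k$ with $\sum_i\mu_ia_i=y$, so that $0<\|\mu\|_q\le1$. Let $I$ be the support of $\mu$. For $i\in I$, put
\[
b_i=\mu_ia_i,\qquad w_i=\mu_i^q/\|\mu\|_q^q .
\]
Minimality implies that $b_i\ne0$. If $\sum_i e_ib_i=0$ for some real numbers $e_i$, then the coefficients $\mu_i(1+te_i)$ are admissible for small $|t|$. So $\sum_iw_i(1+te_i)^q$ has a local minimum at $t=0$, and $\sum_ie_iw_i=0$. This proves (a).

For (b), note that
\[
\theta y=\sum_{i\in I}\theta\mu_i(1-\tau c_i)\,a_i+\theta\tau\mu_l\,a_l .
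\]
This represents $\theta y$ as a nonnegative combination of the $k+1$ points $a_1,\dots,a_k,a_l$. The $q$-th power of the $\ell_q$-norm of the coefficient vector is $\theta^q\|\mu\|_q^qF\le1$. The vector $(\theta\lambda,0)$ represents $\theta y$ with the same points and has norm $\theta\ge1$. Some convex combination of these two coefficient vectors has norm exactly $1$, and \eqref{eq:rep} applies.
\end{proof}

\subsection{A shift of order \texorpdfstring{$qn$}{qn} suffices}
It remains to choose $l$ and the coefficients $c_i$. They must be small uniformly, for positivity and for Lemma~\ref{lem:taylor}. They must also be small in mean square, to control the cost. Lemma~\ref{lem:lewis} provides both bounds.

\begin{proof}[Proof of the first part of Theorem~\ref{thm:inclusion}]
Fix $y\in A^{\oplus_pk}\setminus\{0\}$ and take $I$, $b_i$, $w_i$ from Lemma~\ref{lem:repeat}. Set
\[
\beta=\frac1{k+6qn},\qquad x_i=\frac{w_i}{\beta}.
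\]
Apply Lemma~\ref{lem:lewis} with $\alpha_i=x_i/q$, and put $\rho_i=q\|b_i\|$. Taking the trace in \eqref{eq:lewis} gives
\begin{equation}\label{eq:trace}
\sum_{i\in I}\frac{\rho_i^2}{x_i+\rho_i}
=q\sum_{i\in I}\frac{\|b_i\|^2}{\alpha_i+\|b_i\|}\le qn .
\end{equation}

For $l\in I$, define
\[
c_i=\frac{\langle b_l,b_i\rangle}{\alpha_i+\|b_i\|},\qquad \tau_l=\min\{1,1/\rho_l\}.
\]
By \eqref{eq:lewis}, $b_l=\sum_ic_ib_i$. The Cauchy--Schwarz inequality gives $|c_i|\le\|b_l\|$, so $|\tau_lc_i|\le1/q$. Since $w_i=q\beta\alpha_i$, we also get from \eqref{eq:lewis} that
\[
\sum_iw_ic_i^2\le q\beta\sum_i\frac{\langle b_l,b_i\rangle^2}{\alpha_i+\|b_i\|}=q\beta\|b_l\|^2=\frac{\beta\rho_l^2}{q}.
\]
Let $F_l$ be the quantity in Lemma~\ref{lem:repeat}(b) for these choices. By Lemma~\ref{lem:taylor}, Lemma~\ref{lem:repeat}(a), and $\tau_l^q\le\tau_l$,
\begin{equation}\label{eq:cost}
\begin{aligned}
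F_l&\le1-q\tau_lw_l+(q-1)\beta\tau_l^2\rho_l^2+\tau_lw_l\\
&=1-(q-1)\beta\,(\tau_lx_l-\tau_l^2\rho_l^2).
\end{aligned}
\end{equation}

We claim that $\tau_lx_l-\tau_l^2\rho_l^2\ge1$ for some $l\in I$. Suppose not. If $\rho_l\le1$, then $x_l<1+\rho_l^2$, and so $x_l+\rho_l<3$. If $\rho_l>1$, then $x_l<2\rho_l$, and so $x_l(x_l+\rho_l)<6\rho_l^2$. In both cases,
\[
x_l<1+\frac{6\rho_l^2}{x_l+\rho_l}.
\]
Summing over $l$ and using \eqref{eq:trace}, we find $1/\beta<k+6qn$, which contradicts the definition of $\beta$.

For the index given by the claim, \eqref{eq:cost} yields $F_l\le1-(q-1)\beta\le e^{-(q-1)\beta}$. Since $s\ge6qn$, the number $\theta$ in \eqref{eq:theta} satisfies $\theta^q\le(1+\beta)^{q-1}\le e^{(q-1)\beta}$. Lemma~\ref{lem:repeat}(b) gives $\theta y\in A^{\oplus_p(k+1)}$.
\end{proof}

\begin{remark}
Only points already used to represent $y$ enter the proof. Hence, for distinct sets, the same argument shows that $\Sigma=A_1\oplus_p\dots\oplus_pA_k$ satisfies
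\[
\Big(1+\frac1{k+6qn}\Big)^{1/p}\Sigma\subset\bigcup_{l=1}^k(\Sigma\oplus_pA_l).
\]
\end{remark}

\subsection{Sharpness}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:inclusion}]
Let $A=\{e_1,\dots,e_n\}$. For $k\ge n$, let $t_k$ be the largest $t$ such that $(t,\dots,t)\in A^{\oplus_pk}$. If $e_i$ is used $m_i\geq1$ times, the least sum of $q$-th powers of coefficients adding up to $t$ is $t^qm_i^{1-q}$. Therefore
\[
t_k^{-q}=\min\Big\{\sum_{i=1}^nm_i^{1-q}:\ m_i\in\Z_{\ge1},\ \sum_im_i=k\Big\}.
\]
By convexity, the minimum is attained when the $m_i$ differ by at most one. For $k=rn$, this gives $t_k^{-q}=nr^{1-q}$ and $t_{k+1}^{-q}=(n-1)r^{1-q}+(r+1)^{1-q}$. As $r\to\infty$,
\begin{align*}
\Big(\frac{t_{k+1}}{t_k}\Big)^p
&=\Big(1-\frac{1-(1+1/r)^{1-q}}{n}\Big)^{-1/(q-1)}\\
&=1+\frac1k-\frac{q(n-1)}{2k^2}+O(k^{-3}).
\end{align*}
The inclusion \eqref{eq:theta} would force the left side to be at least
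\[
1+\frac1{k+s}=1+\frac1k-\frac s{k^2}+O(k^{-3}).
\]
If $s<q(n-1)/2$, this is impossible for all large $r$.
\end{proof}

\subsection{The case \texorpdfstring{$p=2$}{p=2}}
Here the cost is exactly quadratic, and the only issue is positivity. We preserve it by leaving the small coefficients untouched.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Necessity is the second part of Theorem~\ref{thm:inclusion}. Assume that $s\ge n-1$, fix $y\in A^{\oplus_2k}\setminus\{0\}$, and take $I$, $b_i$, $w_i$ from Lemma~\ref{lem:repeat}. Put $\beta=1/(k+n)$ and $J=\{i\in I:w_i\ge\beta\}$, which is nonempty. The operator $S=\sum_{i\in J}b_ib_i^\top/w_i$ is positive definite on the span of $(b_i)_{i\in J}$. The numbers
\[
h_l=\frac{b_l\cdot S^{-1}b_l}{w_l},\qquad l\in J,
\]
add up to the dimension of this span, which is at most $n$. There is $l\in J$ with $w_l\ge\beta(1+h_l)$, since otherwise $1=\sum_iw_i<\beta(k+n)$.

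For this $l$, let $c_i=(b_i\cdot S^{-1}b_l)/w_i$ for $i\in J$, and let $c_i=0$ for $i\in I\setminus J$. Then
\[
\sum_ic_ib_i=b_l,\qquad\sum_iw_ic_i^2=w_lh_l .
\]
Take $\tau=\beta/w_l$, so that $\tau(1+h_l)\le1$. For $i\in J$, we have
\[
w_i\tau^2c_i^2\le\tau^2w_lh_l=\beta\tau h_l<\beta\le w_i,
\]
and hence $\tau c_i\le1$. By Lemma~\ref{lem:repeat}(a),
\[
F=1-2\tau w_l+\tau^2w_l(1+h_l)\le1-\beta .
\]
Since $\theta^2\le(k+n)/(k+n-1)=1/(1-\beta)$, Lemma~\ref{lem:repeat}(b) completes the proof.
\end{proof}

\section{Volume of \texorpdfstring{$L_p$}{Lp}-sums}

\subsection{A linear shift suffices}\label{sec:upper}
When $p$ is close to $1$, we replace Theorem~\ref{thm:inclusion} by a counting argument.

\begin{lemma}\label{lem:count}
Let $B,M\subset\R^n$ be nonempty compact sets, and let $L\geq1$ be an integer.
\begin{enumerate}
\item[(a)] If $M\subset L\conv(B)$, then $|M+B|\ge(1+\frac nL)|M|$.
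\item[(b)] If $n\geq 2$ and $M\subset L\conv(0,B)$, then $|M+B|\ge(1+\frac{n-1}L)|M|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $|M|>0$. The convex hull of $B$ is approximated in volume by the hulls of finite subsets, and likewise for $\conv(0,B)$. So we may also assume that $B$ is finite.

(a) Triangulate $\conv(B)$ with vertices in $B$. For each simplex $T$ of the triangulation, the sum of $M\cap LT$ and the vertex set of $T$ lies in $(L+1)T$. These dilates have disjoint interiors. After an affine change of variables, it is thus enough to treat $B=\{0,e_1,\dots,e_n\}$.

For $i=(i_0,\dots,i_n)\in\Z_{\ge0}^{n+1}$, let $C_i=(i_1,\dots,i_n)+[0,1)^n$, and write $|i|=i_0+\dots+i_n$. Up to a null set, $M$ is covered by the disjoint cubes $C_i$ with $|i|=L-1$. Put $m_i=|M\cap C_i|$. Let $u_0,\dots,u_n$ be the standard basis of $\Z^{n+1}$. If $|i|=L$ and $i_j\ge1$, then $(M+B)\cap C_i$ contains a translate of $M\cap C_{i-u_j}$. Averaging over $j$ with the weights $i_j/L$, we obtain
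\[
|M+B|\ge\sum_{|i|=L}\ \sum_{j:\,i_j\ge1}\frac{i_j}{L}\,m_{i-u_j}
=\sum_{|i|=L-1}m_i\sum_{j=0}^n\frac{i_j+1}{L}=\frac{L+n}{L}|M| .
\]

(b) Decompose $\conv(0,B)$ into simplices $\conv(0,v_1,\dots,v_n)$ with $v_j\in B$. The cones over these simplices have disjoint interiors, and each is stable under adding its own $v_j$. So it is enough to treat $B=\{e_1,\dots,e_n\}$. For $0<h\le L$, let $M_h$ be the section of $M$ by the hyperplane $\sum_jx_j=h$. Then $M_h+(L-h)e_1\subset L\conv(B)$. Part (a), in dimension $n-1$, gives $|M_h+B|_{n-1}\ge(1+\frac{n-1}{L})|M_h|_{n-1}$. Now integrate in $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Write $V_k=|A^{\oplus_pk}|$. We must show that $V_{k+1}\ge\kappa V_k$, where $\kappa=(1+\frac1{k+s})^{n/p}$.

If $p=1$, Lemma~\ref{lem:count}(a) gives $V_{k+1}\ge(1+n/k)V_k$. By the convexity of $x\mapsto\log(1+1/x)$,
\[
1+\frac nk=\prod_{i=0}^{n-1}\Big(1+\frac1{k+i}\Big)\ge\Big(1+\frac1{k+(n-1)/2}\Big)^n ,
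\]
which proves this case. If $p\ge3/2$, then $6qn\le18n$ and Theorem~\ref{thm:inclusion} applies.

Assume now that $1<p<3/2$, so that $q>3$. For a compact set $B$ and an integer $L\ge k$, the set $M=L^{1/q}B^{\oplus_pk}$ satisfies
\begin{equation}\label{eq:transfer}
M\subset L\conv(0,B),\qquad\frac{M+B}{(L+1)^{1/q}}\subset B^{\oplus_p(k+1)} .
\end{equation}
The second inclusion is the choice $t=1/(L+1)$ in the definition of $\oplus_p$.

\smallskip\noindent
\emph{Case 1: $k<n$.} Then $n\ge2$. Apply \eqref{eq:transfer} and Lemma~\ref{lem:count}(b) with $B=A$ and $L=4n$. We get
\[
V_{k+1}\ge\Big(1+\frac{n-1}{4n}\Big)\Big(1+\frac1{4n}\Big)^{-n/q}V_k\ge\frac98\,e^{-1/12}V_k\ge e^{1/30}V_k .
\]
This suffices, since $\kappa\le e^{n/s}\le e^{1/30}$.

\smallskip\noindent
\emph{Case 2: $k\ge n$.} Let $A^*=\bigcup_{a\in A}[0,a]$ and $V_k^*=|(A^*)^{\oplus_pk}|$. Apply \eqref{eq:transfer} and Lemma~\ref{lem:count}(a) with $B=A^*$ and $L=k+2n$. This gives $V^*_{k+1}\ge(1+n/L)(1+1/L)^{-n/q}V_k^*$. The logarithm of the factor is at least
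\[
\frac n{L+n}-\frac n{qL}=\frac np\cdot\frac{L-(p-1)n}{L(L+n)}\ge\frac np\cdot\frac{L-n}{L(L+n)}\ge\frac np\cdot\frac1{k+6n}.
\]
Hence $V^*_{k+1}\ge\kappa V_k^*$.

The set $(A^*)^{\oplus_pk}$ is described by \eqref{eq:rep} with $\|\lambda\|_q\le1$ in place of $\|\lambda\|_q=1$. Put $S_k=(A^*)^{\oplus_pk}\setminus A^{\oplus_pk}$. Then $S_{k+1}\subset S_k$, as observed in \cite{FMMSZ26}; we recall why. Let $z=\sum_{i=1}^{k+1}\lambda_ia_i\in S_{k+1}$ with $\|\lambda\|_q<1$. The nonnegative coefficient vectors that represent $z$ with these points $a_i$ form a convex set. This set avoids the unit sphere of $\ell_q$, so it lies in the open unit ball. Since $k+1>n$, the $a_i$ are linearly dependent, and the set contains a vector with a zero coordinate. Thus $z\in(A^*)^{\oplus_pk}$, and clearly $z\notin A^{\oplus_pk}$. Consequently,
\[
V_{k+1}=V^*_{k+1}-|S_{k+1}|\ge\kappa V_k^*-|S_k|\ge\kappa V_k .\qedhere
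\]
\end{proof}

\subsection{A linear shift is necessary}
We take a union of $r$ balls lying in orthogonal subspaces of dimension about $d$. The first $r$ summands are all needed to produce volume. Each further summand essentially doubles the weight of one ball, which multiplies the volume by about $2^{d/p}$. The normalization asks for a factor of about $e^{d/p}$. The following lemma shows that the freedom in choosing the balls to be repeated does not make up the difference, uniformly in $p$.

\begin{lemma}\label{lem:blocks}
For every $\varepsilon>0$, the following holds for all sufficiently large integers $d$. Let $\R^n=\R^{d_1}\times\dots\times\R^{d_r}$ with $d_b\in\{d-1,d\}$. Let $Q_b$ be the Euclidean unit ball of the $b$-th factor, and let $A=\bigcup_bQ_b$. Then, for all $1\le p<\infty$ and all integers $t\ge0$,
\[
|A^{\oplus_p(r+t)}|\le\exp\Big(\frac dp\,(0.9\,t+\varepsilon r)\Big)\,|A^{\oplus_pr}| .
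\]
\end{lemma}

\begin{proof}
Sort the summands according to the ball they come from, and use $Q_b^{\oplus_pj}=j^{1/p}Q_b$. If some ball is not used, the resulting set lies in a proper subspace. So, up to a null set, $A^{\oplus_p(r+t)}$ is the union of the sets
\[
E_m=m_1^{1/p}Q_1\oplus_p\dots\oplus_pm_r^{1/p}Q_r,\qquad m_b\ge1,\quad\sum_b(m_b-1)=t .
\]
Moreover, $|E_m|=|A^{\oplus_pr}|\prod_bm_b^{d_b/p}$. Let $R=|A^{\oplus_p(r+t)}|/|A^{\oplus_pr}|$ and $\mu=0.9\,d/p$. For integers $j\ge1$, we have
\begin{equation}\label{eq:j}
je^{-0.9(j-1)}\le(2e^{-0.9})^{j-1}\le0.82^{\,j-1}.
\end{equation}

\smallskip\noindent
\emph{Case 1: $p\le5$.} The union bound and \eqref{eq:j} give
\[
R\le e^{\mu t}\Big(\sum_{j\ge1}j^{d/p}e^{-\mu(j-1)}\Big)^r\le e^{\mu t}\big(1-0.82^{\,d/5}\big)^{-r}.
\]
For large $d$, the last factor is at most $e^{\varepsilon r}\le e^{\varepsilon rd/p}$.

\smallskip\noindent
\emph{Case 2: $p>5$.} Here the sets $E_m$ may overlap heavily, and the union bound is too weak. We have $E_m=\{G_m\le1\}$, where $G_m(y)=\sum_b\|y_b\|_2^q\,m_b^{1-q}$. For a $q$-homogeneous function $G\geq0$ on $\R^n$, one has $\int e^{-G}=\Gamma(1+n/q)\,|\{G\le1\}|$. Apply this to $\min_mG_m$ and to $G_{(1,\dots,1)}$. Polar coordinates in each factor then give
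\[
R=\E\exp\Big(\max_m\sum_bg_b(1-m_b^{1-q})\Big),
\]
where the $g_b$ are independent Gamma variables of shape $d_b/q$ and scale $1$. Inserting the constraint $\sum_b(m_b-1)=t$ with the multiplier $\mu$, we get
\begin{equation}\label{eq:product}
R\le e^{\mu t}\prod_{b=1}^r\E\exp\Big(\sup_{j\ge1}\big[g_b(1-j^{1-q})-\mu(j-1)\big]\Big).
\end{equation}

Fix $b$, and write $g=g_b$ and $\alpha=d_b/q$. Then $\alpha\ge\frac45(d-1)$ and $(q-1)\alpha=d_b/p$. In particular, $\mu\ge0.9(q-1)\alpha$. Put
\[
Y_j=g(1-j^{1-q})-0.9(q-1)\alpha(j-1).
\]
Since $Y_1=0$ and $(e^y-1)_+\le e^yy_+$, the $b$-th factor in \eqref{eq:product} is at most $1+\sum_{j\ge2}\E[e^{Y_j}(Y_j)_+]$. The change of variables $g\mapsto j^{q-1}g$ yields
\[
\E[e^{Y_j}(Y_j)_+]=\big(je^{-0.9(j-1)}\big)^{d_b/p}\;\E\big(g(j^{q-1}-1)-0.9(q-1)\alpha(j-1)\big)_+ .
\]
The prefactor is at most $1$ by \eqref{eq:j}.

Let $\gamma_j=4(j^{1/4}-1)$. Since $q-1\le1/4$ and $u\mapsto j^u-1$ is convex, $j^{q-1}-1\le(q-1)\gamma_j$. Since $\gamma_j$ is concave in $j$, with $\gamma_1=0$ and $\gamma_2<0.8$, we also have $\gamma_j\le0.8(j-1)$. Hence
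\[
\E[e^{Y_j}(Y_j)_+]\le(q-1)\,\E\big(\gamma_j(g-\alpha)-0.1\,\alpha(j-1)\big)_+ .
\]
Now use $(u-a)_+\le u^4/a^3$ for $a>0$, together with $\gamma_j^4\le256j$ and $\E(g-\alpha)^4=3\alpha^2+6\alpha\le9\alpha^2$. With absolute constants $C$ and $C'$, we obtain
\[
\sum_{j\ge2}\E[e^{Y_j}(Y_j)_+]\le C\,\frac{q-1}{\alpha}\sum_{j\ge2}\frac{j}{(j-1)^3}\le\frac{C'}{\alpha^2}\cdot\frac dp .
\]
For large $d$ this is at most $\varepsilon d/p$, and \eqref{eq:product} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $d\ge100$ for which Lemma~\ref{lem:blocks} holds with $\varepsilon=1/2000$. Set $n_0=d^2$ and $c=1/(100d)$. For $n\ge n_0$, let $r=\lceil n/d\rceil$. Then $r\ge100$ and $r(d-1)\le n\le rd$, so $n$ is a sum of $r$ integers from $\{d-1,d\}$. Let $A$ be the corresponding set from Lemma~\ref{lem:blocks}. Put
\[
k=r,\qquad t=\lfloor r/10\rfloor,\qquad l=r+t .
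\]
Then $cn\le k<l\le n$, the volume of $A^{\oplus_pl}$ is positive, and $0.09\,r\le t\le0.1\,r$. By Lemma~\ref{lem:blocks},
\[
\log\frac{|A^{\oplus_pl}|}{|A^{\oplus_pk}|}\le0.91\,\frac{dt}p .
\]
If $0\le s\le cn$, then $s\le r/100$. Using $\log(1+x)\ge x/(1+x/2)$ for $x\geq0$, we find
\[
\frac np\log\frac{l+s}{k+s}\ge\frac{r(d-1)}p\cdot\frac t{1.06\,r}\ge0.93\,\frac{dt}p .
\]
The difference between the two bounds is $0.02\,dt/p\ge0.0018\,n/p\ge cn/p$, which proves the theorem.
\end{proof}

\end{document}
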